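\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\title{Constant mean curvature tubes: \\ degenerate submanifolds and resonant radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\frakJ}{{\mathfrak J}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill $\Box$ \medskip}

\begin{document}

\maketitle

\section{Introduction}

Let $(M^{m+1},g)$ be a smooth Riemannian manifold. By the mean curvature $H$ of a cooriented hypersurface we mean the average of its $m$ principal curvatures. Let $K^k$ be a closed, connected, possibly immersed minimal submanifold, $1\le k\le m-1$, and put $n=m+1-k$. The geodesic tube of radius $\rho$ about $K$ has mean curvature $\frac{n-1}{m\rho}+\calO(\rho)$. We study when it can be deformed so that the error disappears.

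Write $Z$ for the unit normal bundle of $K$, with points $z=(y,\Theta)$, and $\nabla_K$, $\nabla_S$ for the horizontal and vertical gradients on $Z$. Let $\Pi$ be the $L^2$ projection onto the functions which are linear on each fibre. Let $\calX$ be the space of pairs $\xi=(w,\Phi)$, where $w$ is a function on $Z$ with $\Pi w=0$ and $\Phi$ is a section of $NK$. Set
\[
S_\rho(\xi)=\big\{\exp_y\big(\Phi(y)+\rho\,(1+w(y,\Theta))\,\Theta\big)\big\},
\qquad
[\xi]_\rho=(w,\nabla_Sw,\rho\nabla_Kw,\Phi,\nabla\Phi).
\]
We call $S_\rho(\xi)$ a {\em CMC tube of radius $\rho$} if $H\equiv\frac{n-1}{m\rho}$ and $|[\xi]_\rho|$ is everywhere below a small constant depending only on $(M,g,K)$. Such a tube is embedded when $K$ is.

\medskip

When $K$ is a point, the corresponding spheres were found by Ye \cite{Ye} at nondegenerate critical points of the scalar curvature, and Pacard and Xu \cite{PX} treated the degenerate case. Mazzeo and Pacard \cite{MP} constructed tubes about nondegenerate closed geodesics, for $\rho$ outside a sequence of gaps. The general result is due to Mahmoudi, Mazzeo and Pacard \cite{MMP}: if the Jacobi operator $\frakJ$ of $K$ is invertible, then CMC tubes with $w,\Phi=\calO(\rho^2)$ exist for $\rho$ in an open set $I$ such that $(0,\rho)\setminus I$ has measure $\calO(\rho^\infty)$, that is, $\calO(\rho^q)$ for every $q$. Later work includes a free boundary version \cite{FM} and hypersurfaces of Delaunay type \cite{BP}, \cite{Ma}. To our knowledge, neither the nondegeneracy nor the restriction on $\rho$ has been removed for tubes in a metric without symmetry.

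The best one could ask for is a CMC tube for every minimal $K$ and every small $\rho$. We shall see that this is false on both counts. However, nondegeneracy can be replaced by a topological condition, and the restriction on $\rho$ can be dropped when $k=1$.

\medskip

Let $\calN=\ker\frakJ$, and let $K_\Phi$ be the normal graph of $\Phi$. For small $t\in\calN$ there is a unique small $\Phi_t\in t+\calN^\perp$ at which ${\rm Area}(K_\Phi)$ is stationary in the directions of $\calN^\perp$. The critical points of
\[
A(t):={\rm Area}(K_{\Phi_t})
\]
correspond to the minimal submanifolds near $K$. We say that $K$ has {\em finite type} $\ell\in\{1,2,\ldots\}$ if $|\nabla A(t)|\ge c|t|^\ell$ near $0$. We say that $K$ is {\em essential} if its local homology does not vanish:
\[
H_*\big(\{A\le A(0)\},\{A\le A(0)\}\setminus\{0\};\Z_2\big)\neq0 .
\]

\begin{theorem}\label{th:1}
Let $K$ be an essential minimal submanifold of finite type $\ell$. There are a constant $c$ and an open set $I$, with ${\mathcal H}^1((0,\rho)\setminus I)=\calO(\rho^\infty)$, such that for each $\rho\in I$ there is a CMC tube $S_\rho(\xi)$ with $\|\xi\|_{C^2}\le c\,\rho^{2/\ell}$.
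\end{theorem}

A nondegenerate $K$ is essential and of type $1$, so this contains the existence theorem of \cite{MMP}. An isolated $K$ is also essential if it minimizes area locally, or if $\nabla A$ has nonzero local degree. When $g$ is real analytic, so is $A$, and every isolated $K$ has finite type by the {\L}ojasiewicz inequality. Thus in an analytic metric the theorem applies to every isolated local minimizer of area, however degenerate.

\begin{theorem}\label{th:2}
Let $K$ be a nondegenerate closed geodesic. Then for {\em every} sufficiently small $\rho$ there is a CMC tube $S_\rho(\xi)$ with $\|\xi\|_{C^2}\le c\,\rho^2$.
\end{theorem}

\begin{theorem}\label{th:3}
{\rm (i)} For all $k\ge1$ and $n\ge2$ there is an analytic metric with a minimal submanifold $K^k$ of finite type which has no CMC tube of any small radius.

{\rm (ii)} Let $k\ge2$ and $n\ge2$, $n\neq5$, and let $\omega$ be any positive function with $\omega(\rho)=\calO(\rho^\infty)$. There are a closed manifold $(M,g)$, a strictly stable totally geodesic $K^k\subset M$ and a sequence $\rho_j\to0$ such that no CMC tube of radius $\rho\in[\rho_j-\omega(\rho_j),\rho_j]$ satisfies $\|w\|_{L^\infty}\le\rho^8$. If $k=2$, none satisfies $\|w\|_{L^\infty}\le\rho^{2-\eta}$, where $\eta>0$ is a fixed number.
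\end{theorem}

Part (i) shows that the word `essential' cannot be deleted from Theorem~\ref{th:1}. By part (ii), already for $k=2$ the theorem of \cite{MMP}, with its bound on $w$, does not extend to all radii, and the estimate $\calO(\rho^\infty)$ for the excluded set is optimal. In these examples the formal solution vanishes to all orders, so for every $k\ge2$ there can be radii at which no tube follows the formal expansion.

Several questions remain. We do not treat nonisolated $K$ or $K$ of infinite type, and Theorem~\ref{th:2} is proved only for nondegenerate geodesics. We also do not know whether, for $k\ge2$, all small radii are attained by tubes with larger $w$ than in Theorem~\ref{th:3}.

\medskip

Approximate solutions of high order, and the monotonicity in $\rho$ of the small eigenvalues, are used here as in \cite{MMP}, which follows Malchiodi and Montenegro \cite{MM}. When $K$ is degenerate, the resonant radii depend on the unknown $t$, and one cannot simply discard them and invert the linearized operator. We keep the resonant modes as variables in a variational reduction, of the kind described in \cite{AM}. The reduced function is nearly even in these variables, and Smith theory transfers the local homology of $K$ to it. The use of equivariant topology for nearly symmetric functionals goes back to work such as \cite{BB}. The boundary of the reduced domain is controlled by a quantitative Sard lemma in the spirit of Yomdin \cite{YC}.

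\medskip

In \S2 we describe the functional. Approximate solutions are constructed in \S3 and the reduction is carried out in \S4. The three theorems are proved in \S5, \S6 and \S7.

\medskip

\noindent{\bf Notation:} Constants $c,C$ do not depend on $\rho$, but may depend on the order $N$ of the approximation. The exponent $\kappa$ may increase from line to line, and depends only on $k$, $n$ and $\dim\calN$. The principal symbol of $\frakJ$ is positive. Homology has coefficients in $\Z_2$.

\section{The functional on perturbed tubes}

\subsection{Area and volume}

Pull $g$ back by the normal exponential map, and split the tangent spaces of $NK$ using the normal connection. The metric at $x\in N_yK$ becomes a symmetric matrix on $T_yK\oplus N_yK$ of the form
\begin{equation}\label{eq:G}
G(x)={\rm Id}-2\langle{\rm II},x\rangle+\calO(|x|^2),
\end{equation}
see \cite[\S2]{MMP}. The second fundamental form ${\rm II}$ acts on $T_yK$ only and is trace free. Let $|B^n|$ be the volume of the unit ball, and normalize the measure on $Z$ so that each fibre has mass $n$. Define
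\[
\calF_\rho(\xi)=\frac{1}{|B^n|\,\rho^{n-1}}\Big({\rm Area}(S_\rho(\xi))-\frac{n-1}{\rho}\,{\rm Vol}(S_\rho(\xi))\Big),
\]
where Vol is the volume enclosed in $NK$. Put $u=1+w$ and $\zeta=\Theta-\nabla_Sw/u$. The hypersurface is the zero set of $|x-\Phi|-\rho u$, whose differential there is
\[
\varpi=\big(-\rho\nabla_Kw-\langle\zeta,\nabla\Phi\rangle,\ \zeta\big).
\]
The coarea formula gives $\calF_\rho(\xi)=\int_ZF(z,\rho,[\xi]_\rho)$, with
\begin{equation}\label{eq:F}
F=u^{n-1}\big(\sqrt{\det G}\;|\varpi|_G\big)(\Phi+\rho u\Theta)-(n-1)\int_0^u\sqrt{\det G(\Phi+\rho s\Theta)}\;s^{n-1}ds .
\end{equation}
The function $F$ is smooth near $\rho=0$, $[\xi]_\rho=0$. Moreover $\calF_\rho(\xi)$ is unchanged by the substitution
\begin{equation}\label{eq:par}
(\rho,\,w(y,\Theta),\,\Phi)\longmapsto(-\rho,\,w(y,-\Theta),\,\Phi).
\end{equation}

A variation $(\dot w,\dot\Phi)$ moves the hypersurface normally by a positive multiple of $\rho\dot w+\langle\zeta,\dot\Phi\rangle$. When $\zeta$ is close to $\Theta$, the map $\dot\Phi\mapsto\Pi\langle\zeta,\dot\Phi\rangle$ is invertible on each fibre, so every normal variation arises. Hence the critical points of $\calF_\rho$ in $\calX$ with $[\xi]_\rho$ small are exactly the CMC tubes.

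\subsection{The limit as $\rho$ tends to $0$}

\begin{lemma}\label{le:lim}
For small $\Phi$ there is a function $W(\Phi)=\calO(|\Phi|^2+|\nabla\Phi|^2)$, even in $\Theta$ and depending smoothly and pointwise on $(\Phi,\nabla\Phi)$, which is a critical point of $\calF_0(\cdot,\Phi)$ and satisfies $\calF_0(W(\Phi),\Phi)={\rm Area}(K_\Phi)$. The form $\calQ^0(\xi,\xi):=\int_ZF''(z,0,0)([\xi]_\rho,[\xi]_\rho)$ is given by
\[
\calQ^0(\xi,\xi)=\int_Z\big(\rho^2|\nabla_Kw|^2+|\nabla_Sw|^2-(n-1)w^2\big)+\int_K\langle\frakJ\Phi,\Phi\rangle .
\]
\end{lemma}
\pf When $\rho=0$, the matrix $G$ in (\ref{eq:F}) is constant on each fibre. Identify $N_yK$ with the quotient of $T_yK\oplus N_yK$ by the tangent space of $K_\Phi$, and give it the quotient metric. Then $|\varpi|_G$ is the dual norm of $\zeta$. So the fibre integral of $F$ is the area element of $K_\Phi$ times $({\rm Perimeter}-(n-1){\rm Volume})/|B^n|$, computed in this Euclidean metric for the region with radial function $u$. The unit ball is critical, with value $1$. Let $1+W$ be its radial function. The quotient metric differs from the standard one by quadratic terms, which gives the bound on $W$.

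It follows that the part of $\calQ^0$ involving only $\Phi$ is the second variation of area. The part involving only $w$ is read off from (\ref{eq:F}). Since ${\rm II}$ is trace free, the only mixed term is a multiple of $\rho\nabla_Kw\cdot\langle\Theta,\nabla\Phi\rangle$. It integrates to zero because $\Pi w=0$. \qed

\section{Approximate solutions of any order}

We regard $\calN$ as a subspace of $\calX$, and write $\nabla\calF_\rho$ for the $L^2$ gradient in $\calX$.

\begin{proposition}\label{pr:app}
There are smooth $\xi_i(t)\in\calX$, defined for $t\in\calN$ near $0$, with the following property. For each $N\ge3$, the sum $\xi^*(\rho,t)=\sum_{i<N}\rho^i\xi_i(t)$ lies in $t+\calN^\perp$, and the projection $f$ of $\nabla\calF_\rho(\xi^*)$ to $\calN^\perp$ is $\calO(\rho^N)$, with all derivatives in $(t,z)$. Furthermore, in $C^\infty$,
\begin{equation}\label{eq:a}
\xi^*=\calO(|t|+\rho^2),\qquad a(\rho,t):=\calF_\rho(\xi^*)=A(t)+\calO(\rho^2).
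\end{equation}
\end{proposition}
\pf Take $\xi_0=(W(\Phi_t),\Phi_t)$. In the variables $(w-W(\Phi),\Phi)$, the Hessian of $\calF_0$ at $\xi_0$ is block diagonal, by Lemma~\ref{le:lim}. The first block is a smooth family of elliptic operators on the fibres, compressed to $\ker\Pi$ and close to $-\Delta_S-(n-1)$. The second is the Hessian of area at $K_{\Phi_t}$, which is invertible on $\calN^\perp$. Hence the Hessian is bijective on the smooth elements of $\calN^\perp$, with inverse depending smoothly on $t$. Since $\nabla\calF_\rho(\xi)$ is smooth in $(\rho,\xi)$, the $\xi_i\in\calN^\perp$ are determined successively by cancelling the coefficient of $\rho^i$ in $f$.

The functional $\del_\rho\calF_\rho|_{\rho=0}$ has no linear term at $\xi=0$. For the term in $\Phi$ this follows from (\ref{eq:par}), and for the term in $w$ from $\tr{\rm II}=0$. Thus $\xi_1(0)=0$. Finally $\del_\rho a(0,t)=0$, because $d\calF_0(\xi_0)\xi_1=0$ and because (\ref{eq:par}) fixes $\xi_0$. \qed

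\section{Reduction to finite dimensions}

Let $\calQ=d^2\calF_\rho(\xi^*)$ and $\|\eta\|_\rho=\|[\eta]_\rho\|_{L^2}$. Since $F$ is smooth, all the forms $(\rho\del_\rho)^i\del_t^j\calQ$ are uniformly bounded with respect to $\|\cdot\|_\rho$, and in the same sense
\begin{equation}\label{eq:QQ}
\calQ-\calQ^0=\calO(\rho+|t|),\qquad \rho\del_\rho(\calQ-\calQ^0)=\calO(\rho+|t|).
\end{equation}

Let $V\subset\calX$ be spanned by some eigenfunctions of $-\Delta_K$ with eigenvalues at most $C\rho^{-2}$, regarded as functions $w$ constant on the fibres. We give $V$ the $L^2$ norm $|\cdot|$ and set $Y=(\calN\oplus V)^\perp$. Assume that $\tau$ is small and that, for $|t|\le\tau$,
\begin{equation}\label{eq:inv}
\sup_{\eta'\in Y}\frac{\calQ(\eta,\eta')}{\|\eta'\|_\rho}\ge c\,\rho\,\|\eta\|_\rho\qquad\mbox{for all }\eta\in Y .
\end{equation}
For $v\in V$, let $\hat v$ be the element of $v+Y$ such that $\calQ(\hat v,Y)=0$.

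\begin{proposition}\label{pr:red}
If $N$ is large and $\rho$ is small, there is a smooth function $E(t,v)$, for $|t|\le\tau$ and $|v|\le\rho^\kappa$, each critical point of which gives a CMC tube $S_\rho(\xi)$ with
\[
\|\xi-\xi^*(\rho,t)\|_{C^2}\le C\rho^{-\kappa}(|v|+\rho^N).
\]
We have $E=E^\sharp+\calO(\rho^{N-\kappa})$ in $C^1$, where the derivatives of $E^\sharp$ of order at most $5$ are $\calO(\rho^{-\kappa})$, and
\[
E^\sharp=a+\tfrac12\calQ(\hat v,\hat v)+\tfrac16d^3\calF_\rho(\hat v,\hat v,\hat v)+E_4(v)+\calO(\rho^{-\kappa}|v|^5).
\]
Here the differentials are taken at $\xi^*$, and $E_4(v)$ is the critical value, over $\eta\in Y$, of
\begin{equation}\label{eq:E4}
\tfrac1{24}d^4\calF_\rho(\hat v,\hat v,\hat v,\hat v)+\tfrac12\calQ(\eta,\eta)+\tfrac12d^3\calF_\rho(\hat v,\hat v,\eta).
\end{equation}
\end{proposition}
\pf We use the ordinary, unscaled, Sobolev spaces of $Z$. View $\xi$ as a section of the pullback of $\R\oplus NK$. Then $\calX$ is the range of an orthogonal projection commuting with $\Lambda=(1-\Delta_Z)^{1/2}$. The operator $\mathbb L$ of $\calQ$ is the compression to $\calX$ of a second order differential operator whose coefficients are bounded in $C^\infty$. By (\ref{eq:QQ}), $\calQ(\eta,\eta)\ge c\rho^2\|\eta\|^2_{H^1}-C\|\eta\|^2_{L^2}$. Apply this to $\Lambda^s\eta$. As $[\mathbb L,\Lambda^s]$ has order $s+1$, we obtain
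\[
\|\eta\|_{H^{s+1}}\le C\rho^{-2}\big(\|\mathbb L\eta\|_{H^{s-1}}+\|\eta\|_{H^s}\big),
\]
and, by mollification, the corresponding regularity statement. Fix $s$ so that $H^{s-1}\subset C^1$. The projection to $\calN\oplus V$ has norm $\calO(\rho^{-s})$ from $H^{-1}$ to $H^{s-1}$, and (\ref{eq:inv}) gives an $H^1$ estimate. By induction, the compression of $\mathbb L$ to $Y$ has an inverse $H^{s-1}\to H^{s+1}$ of norm $\calO(\rho^{-\kappa})$.

The map $\nabla\calF_\rho:H^{s+1}\to H^{s-1}$ is smooth near $\xi^*$, with derivatives bounded independently of $\rho$. For $\sigma\in[0,1]$, the contraction mapping principle therefore gives a critical point $\eta\in Y$ of
\[
\calF_\rho(\xi^*+v+\eta)-\sigma\langle f,v+\eta\rangle
\]
with $\|\eta\|_{H^{s+1}}\le C\rho^{-\kappa}(|v|+\rho^N)$. Differentiating its equation shows that its derivatives in $(t,v)$ of order at most $5$ are $\calO(\rho^{-\kappa})$. Let $E$ and $E^\sharp$ be the critical values for $\sigma=0$ and $\sigma=1$. The derivative of the critical value in $\sigma$ is $-\langle f,v+\eta\rangle$, which gives the bound for $E-E^\sharp$. When $\sigma=1$ the functional has no linear term in $(v,\eta)$, and Taylor's formula gives the stated expansion.

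Since $\xi^*\in t+\calN^\perp$, the variables $(t,v,\eta)$ are coordinates on $\calX$. So critical points of $E$ give critical points of $\calF_\rho$. \qed

\section{Existence of tubes about a degenerate submanifold}

Fix a large integer $\gamma$, and set $N=3\gamma$ and $\delta=1/(16(N+1))$. We choose $\tau$ small after these, and then $\rho_0$ small. Throughout this section
\[
\rho\in J:=[\rho_0-\rho_0^2,\rho_0],\qquad r=\rho_0^\gamma,\qquad B=\{t\in\calN:|t|\le\tau\}.
\]
Let $V$ be spanned by the eigenfunctions of $-\Delta_K$ whose eigenvalues $\mu$ satisfy $|\rho_0^2\mu-(n-1)|\le\delta$. By Weyl's law, $D:=\dim V=\calO(\rho_0^{-k})$.

\subsection{Variation of the quadratic part with $\rho$}

Define a symmetric operator $L(\rho,t)$ on $V$ by $\langle Lv,v\rangle=\calQ(\hat v,\hat v)$.

\begin{lemma}\label{le:L}
On $J\times B$, the estimate (\ref{eq:inv}) holds, $\|L\|\le2\delta$ and $\rho\del_\rho L\ge1$. All the derivatives $(\rho\del_\rho)^i\del_t^jL$ are bounded independently of $\rho_0$.
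\end{lemma}
\pf On functions $w\in\ker\Pi$ with zero fibre mean, $-\Delta_S\ge2n$. Separating variables, we see that $\calQ^0$ satisfies (\ref{eq:inv}) with $c\delta$ in place of $c\rho$. By (\ref{eq:QQ}), so does $\calQ$ when $\tau$ and $\rho_0$ are small. This also bounds the derivatives of $L$.

Since $\calQ^0(V,Y)=0$, we have $\|\hat v-v\|_\rho\le C\delta^{-1}(\rho+\tau)|v|$, and the bound on $\|L\|$ follows. Finally, $\del_\rho\hat v\in Y$, so
\[
\langle\rho\del_\rho L\,v,v\rangle=(\rho\del_\rho\calQ)(\hat v,\hat v)=2\int_Z\rho^2|\nabla_Kv|^2+\calO(\delta^{-1}(\rho+\tau))|v|^2\ge|v|^2 .
\]
\qed

\subsection{A min-max level}

By Sard's theorem we may choose $\tau$ so that $\del B$ is transverse to $\{A=A(0)\}$. There are then $e_0>0$ and a vector field $\Xi$ on $B$, tangent to $\del B$, such that $dA(\Xi)<0$ on $\{|A-A(0)|\le e_0\}\setminus\{0\}$. Put $B^\pm=\{t\in B:A\le A(0)\pm e_0\}$. By the deformation lemma \cite[Ch.~I]{Ch}, $H_*(B^+,B^-)$ is the local homology of $K$. Fix a nonzero class $\alpha$ in it.

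Let $\bar a$ be a Taylor polynomial of $a$ at $(0,0)$, and set $\tilde a=a+\chi(t/\rho^{1/\ell})(\bar a-a)$, where the cutoff $\chi$ equals $1$ on the unit ball. Take the degree so high that $\tilde a-a=\calO(\rho^N)$ in $C^1(B)$. By (\ref{eq:a}) and the finite type condition,
\begin{equation}\label{eq:out}
|\nabla\tilde a|\ge c\rho\qquad\mbox{when }|t|\ge\rho^{1/\ell}.
\end{equation}
Define
\[
\lambda(\rho)=\inf_{[z]=\alpha}\ \max_{{\rm supp}\,z}\ \tilde a(\rho,\cdot),\qquad b(\rho,t)=\tilde a(\rho,t)-\lambda(\rho),
\]
where $z$ runs over the relative cycles of $(B^+,B^-)$. The function $\lambda$ is continuous and equals $A(0)+\calO(\rho^2)$. It is a critical value of $\tilde a(\rho,\cdot)$ by the min-max principle, since near $\del B$ we can deform along $\Xi$.

\begin{lemma}\label{le:b}
For small $\rho$, the function $\lambda$ is smooth and semialgebraic. As $\rho\to0$, uniformly for $|t|\le\rho^{1/\ell}$,
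\[
|\rho\del_\rho b|\le o(1)\,|\nabla b|+(N+1)|b|+\rho^N .
\]
\end{lemma}
\pf By (\ref{eq:out}), $\lambda(\rho)$ is a critical value of the polynomial $\bar a(\rho,\cdot)$. These values form a semialgebraic subset of the plane with finite fibres. For small $\rho$ it is a finite union of disjoint graphs of Puiseux series, and by continuity $\lambda$ is one of them.

Suppose that the inequality, with $o(1)$ replaced by some $\e>0$, fails for arbitrarily small $\rho$. By curve selection it fails along a curve $t(\rho)\to0$ given by Puiseux series. In particular $\rho t'(\rho)\to0$. The function $\beta(\rho)=b(\rho,t(\rho))$ is a Puiseux series tending to $0$. According as its leading exponent is below $N+\frac12$ or not, $|\rho\beta'|\le(N+1)|\beta|$ or $|\rho\beta'|\le\rho^N$. But $\rho\del_\rho b=\rho\beta'-\rho t'\cdot\nabla b$, a contradiction. \qed

\subsection{The measure of the resonant radii}

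By Lemma~\ref{le:L}, a Taylor polynomial $\bar L$ of $L$, of degree independent of $\rho_0$, approximates $L$, $\rho\del_\rho L$ and $\nabla_tL$ within $\calO(r)$ for $\rho\in J$ and $|t|\le\rho^{1/\ell}$. On this set define
\[
T(\rho,t)=\bar L+2r^{-2}b\;{\rm Id},\qquad \e=r^{1/3}.
\]
Call $\rho\in J$ {\em resonant} if, for some $|t|\le\rho^{1/\ell}$ and some unit vector $e\in V$,
\begin{equation}\label{eq:res}
|Te|\le\e,\qquad |\langle\del_{t_i}T\,e,e\rangle|\le\e\ \mbox{ for all }i,\qquad\langle\del_\rho T\,e,e\rangle\ge1 .
\end{equation}

We use effective quantifier elimination \cite[Ch.~14]{BPR}, \cite{YC} in the following form. Suppose that a function of one real variable is defined by a first order formula in a fixed number of variables, involving $\calO(D)$ polynomials of degree $\calO(D)$. Then its domain consists of finitely many points and $\calO(D^\kappa)$ intervals on which it is $C^1$ and monotone. The exponent depends only on the number of variables.

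\begin{lemma}\label{le:sard}
The resonant radii form a closed set of measure $\calO(\rho_0^{-\kappa}\e)$.
\end{lemma}
\pf Closedness is clear. Let $\Sigma$ be the compact set of $(\rho,t)$ for which there is a symmetric $X\ge0$ of trace $1$ such that $\tr(XS)\le0$ for each of the matrices
\[
S=T^2-\e^2,\qquad \pm\del_{t_i}T-\e,\qquad 1-\del_\rho T .
\]
Taking $X=e\otimes e$ shows that the projection $\Sigma'$ of $\Sigma$ to $J$ contains the resonant radii. By the minimax theorem, $X$ exists if and only if no convex combination of these $2\dim\calN+2$ matrices is positive definite. Positive definiteness is expressed by $D$ minors. Hence $\Sigma$ is defined by a formula of the above kind, whose number of variables depends only on $\dim\calN$.

For $\rho\in\Sigma'$, let $t(\rho)$ be the lexicographically least point of the fibre of $\Sigma$. Put ${\mathcal G}=(T-i\e)^{-1}$ along this curve, so that $\|{\mathcal G}\|\le1/\e$. The entries of $\mathcal G$ are quotients of determinants. So the quoted result applies to their real and imaginary parts, as well as to the coordinates of $t$. Writing a dot for $d/d\rho$ along the curve, we get
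\[
\int_{\Sigma'}|\dot t|\le CD^\kappa,\qquad\int_{\Sigma'}\|\dot{\mathcal G}\|\le CD^\kappa/\e .
\]
Now $\dot T=-(T-i\e)\dot{\mathcal G}(T-i\e)$, and therefore
\[
1-C\e|\dot t|\le\tr(X\dot T)\le\|\dot{\mathcal G}\|\,\tr\big(X(T^2+\e^2)\big)\le2\e^2\|\dot{\mathcal G}\| .
\]
Integration over $\Sigma'$ gives the result. \qed

\subsection{Proof of Theorem~\ref{th:1}}

Let $\Omega=B\times\{|v|\le r\}$, with the involution $v\mapsto-v$. The next lemma is a consequence of Borel's form of Smith theory.

\begin{lemma}\label{le:smith}
Let $(X_1,X_1^-)\subset\cdots\subset(X_{p+1},X_{p+1}^-)$ be pairs of invariant open subsets of $\Omega$, with $p>2\dim\Omega$. If each of the $p$ inclusions is zero in homology, then so is the inclusion of the fixed point sets of the first pair in those of the last.
\end{lemma}
\pf We use $\Z_2$-equivariant cohomology, a module over $\Z_2[\mathsf u]$ with $\deg\mathsf u=1$ \cite[Ch.~VII]{Br}. By the Gysin sequence, a map which is zero in ordinary cohomology pulls every equivariant class back to a multiple of $\mathsf u$. Hence the composite inclusion kills all equivariant classes of degree less than $p$.

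Put $d=\dim\Omega$. The action is free off the fixed set, so restriction to the fixed pair is onto in degrees at least $d$. Let $\beta$ be an ordinary cohomology class of the last fixed pair. Then $\mathsf u^d\beta$ extends to an equivariant class of $(X_{p+1},X^-_{p+1})$ of degree at most $2d<p$. So $\mathsf u^d\beta$ vanishes on the first fixed pair. The equivariant cohomology of that pair is a free $\Z_2[\mathsf u]$-module, so $\beta$ vanishes there too. \qed

Fix a nonresonant $\rho\in J$. For large $\gamma$, Proposition~\ref{pr:red} gives, on $\Omega$,
\[
E-\lambda=E^0+R,\qquad E^0:=b+\tfrac12\langle Lv,v\rangle,\qquad |R|+|\nabla_tR|+r|\nabla_vR|\le\e_1:=r^{11/4}.
\]

\noindent{\bf Step 1:} {\em The restriction of $E$ to $\{|t|<\tau,\ |v|=r\}$ has no critical point with $|E-\lambda|\le r^{5/2}$.}

Suppose $(t,re)$ is one. From $\nabla_tE=0$ we get $|\nabla b|\le Cr^2$, so $|t|\le\rho^{1/\ell}$ by (\ref{eq:out}). We also get $\langle\nabla_tT\,e,e\rangle=\calO(r^{3/4})$. For some multiplier $\sigma$ we have $Le=\sigma e+\calO(r^{3/4})$, and the bound on $E-\lambda$ gives $\sigma+2r^{-2}b=\calO(r^{1/2})$. Hence $Te=\calO(r^{1/2})$ and $|b|\le2\delta r^2$. By Lemmas~\ref{le:L} and \ref{le:b},
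\[
\langle\rho\del_\rho T\,e,e\rangle\ge1-4(N+1)\delta-o(1)\ge\tfrac12 .
\]
So (\ref{eq:res}) holds, contrary to the choice of $\rho$.

\medskip

\noindent{\bf Step 2:} {\em $E$ has a critical point in the interior of $\Omega$.}

Suppose not. At every point of $\{|E-\lambda|\le r^{5/2}\}$ there is then a direction, tangent to the boundary faces through that point, in which $E$ decreases. Where $|t|=\tau$ we use $(\Xi,0)$, and on the rest of the boundary Step 1. A partition of unity gives a flow on $\Omega$ which does not increase $E$ and carries $\{E-\lambda\le r^{5/2}\}$ into $\{E-\lambda\le-r^{5/2}\}$. Along it, $E^0$ increases by at most $2\e_1$.

Take $p=2\dim\Omega+1$. Then $p\,\e_1=o(r^{5/2})$ if $\gamma$ is large. For $1\le i\le p+1$ set
\[
X_i=\{E^0<3i\e_1\},\qquad X_i^-=\{E^0<-3(p+2-i)\e_1\}.
\]
These sets are invariant, since $E^0$ is even in $v$. The flow is a homotopy, through maps of pairs, from the inclusion $(X_i,X_i^-)\subset(X_{i+1},X_{i+1}^-)$ to a map with image in $X_{i+1}^-$. So Lemma~\ref{le:smith} applies.

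On the fixed set, $E^0=b$. By the definition of $\lambda$, the class $\alpha$ has a representative supported in $\{b<3\e_1\}$ with boundary in $B^-$. This is a relative cycle of the first fixed pair. It is therefore homologous, inside $\{b<3(p+1)\e_1\}\subset B^+$, to a chain in $\{b<-3\e_1\}$. That chain also represents $\alpha$, which contradicts the definition of $\lambda$.

\medskip

\noindent{\bf Step 3:} At the critical point, $\nabla_ta=\calO(r^2)$. By (\ref{eq:a}), $|t|\le c\rho^{2/\ell}$, and the resulting tube has $\|\xi\|_{C^2}\le c\rho^{2/\ell}$. Only $\xi_0,\xi_1,\xi_2$ contribute to the leading terms, so $c$ can be taken independent of $\gamma$ once $\rho$ is small in terms of $\gamma$. Let $I$ be the interior of the set of radii admitting a tube with this bound. It contains all nonresonant interior points of $J$. Summing Lemma~\ref{le:sard} over consecutive intervals $J$ gives ${\mathcal H}^1((0,\rho)\setminus I)=\calO(\rho^{\gamma/3-\kappa})$. As $\gamma$ is arbitrary, the theorem is proved. \qed

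\section{Tubes of every radius about a closed geodesic}

Let $K$ be a nondegenerate closed geodesic, of length $2\pi$ after scaling. There is now no parameter $t$. Write $\bar n=n-1$, let $j$ be an integer nearest to $\sqrt{\bar n}/\rho$, and let $V$ consist of the functions $v={\rm Re}(x\,e^{ijy})$, $x\in{\mathbb C}$.

\subsection{The two resonant modes}

\begin{lemma}\label{le:wkb}
The estimate (\ref{eq:inv}) holds. If $e=e^{ijy}$, then $e^{-ijy}[\hat e-e]_\rho=\calO(\rho)$ in $C^\infty(Z)$.
\end{lemma}
\pf Here ${\rm II}=0$ and $\xi^*=\calO(\rho^2)$. By (\ref{eq:G}) and (\ref{eq:F}), the coefficients of $\calQ-\calQ^0$ are $\calO(\rho^2)$ in the $(w,w)$ block and $\calO(\rho)$ in the other blocks, in $C^\infty(Z)$.

Use the norm $\|e^{-ijy}[\eta]_\rho\|_{H^s}$ for $\eta$, and the norm $\|e^{-ijy}h\|_{H^s}$ for a linear form $\int\langle h,[\cdot]_\rho\rangle$. For integers $\nu\neq\pm j$ we have $|\rho^2\nu^2-\bar n|\ge c\rho(1+\rho^2\nu^2)$. By separation of variables, the inverse of $\calQ^0$ on $Y$ is thus $\calO(\rho^{-1})$ on the $w$ component. It is $\calO(1)$ on the $\Phi$ component, since $\frakJ$ is invertible and its iterated commutators with $\nabla_K-ij$ are bounded operators of order zero. Consequently
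\[
{\mathcal K}:=(\calQ^0|_Y)^{-1}(\calQ-\calQ^0)=\begin{pmatrix}\calO(\rho)&\calO(1)\\ \calO(\rho)&\calO(\rho)\end{pmatrix},\qquad{\mathcal K}^2=\calO(\rho).
\]
So $1+\mathcal K$ has a bounded inverse on $Y$. The case $s=0$ gives (\ref{eq:inv}), and $\hat e-e=-(1+{\mathcal K})^{-1}{\mathcal K}e=\calO(\rho)$ for each $s$. \qed

\begin{lemma}\label{le:nf}
For some real number $\sigma=\sigma(\rho)$, up to errors $\calO(\rho^\infty)$ in the coefficients,
\[
\tfrac12\calQ(\hat v,\hat v)=\sigma|x|^2,\qquad d^3\calF_\rho(\hat v,\hat v,\hat v)=0 .
\]
Moreover $E_4(v)=(\beta+\calO(\rho))|x|^4$, where $\beta=2\pi n\,\bar n(\bar n^2-8\bar n+1)/96\neq0$.
\end{lemma}
\pf By Lemma~\ref{le:wkb}, the coefficient of $x^{i_1}\bar x^{i_2}$ in the quadratic or cubic term is the integral of $e^{i(i_1-i_2)jy}$ times a function bounded in $C^\infty$. Integration by parts shows that it is $\calO(\rho^\infty)$ unless $i_1=i_2$.

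For $E_4$, take $v=\cos\vartheta$ with $\vartheta=jy+{\rm const}$. Up to errors $\calO(\rho)$, we may replace $\hat v$ by $v$ and $\rho j$ by $\sqrt{\bar n}$, and take the derivatives of $F$ at $\rho=0$, $[\xi]_\rho=0$. After these replacements the linear form in (\ref{eq:E4}) vanishes on $\Phi$ and on functions of zero fibre mean, by rotational symmetry. On functions of $y$ alone, with $p=\rho w'$, the integrand is $u^{\bar n}\sqrt{1+p^2}-\frac{\bar n}{n}u^n$. Its terms of degree $2$, $3$ and $4$ are
\[
F_2=\tfrac12(p^2-\bar nw^2),\qquad F_3=\tfrac{\bar n}2wp^2-\tfrac{\bar n(\bar n-1)}3w^3,
\]
\[
F_4=\tfrac{\bar n(\bar n-1)}4w^2p^2-\tfrac18p^4-\tfrac{\bar n(\bar n-1)(\bar n-2)}8w^4 .
\]
The form $dF_3(v)$ involves only the frequencies $0$ and $2j$. For $\eta=c_0+c_2\cos2\vartheta$, the mean of $F_4(v)+F_2(\eta)+dF_3(v)\eta$ is
\[
\frac{\bar n(-\bar n^2+4\bar n-6)}{64}-\frac{\bar n}2c_0^2+\frac{\bar n(2-\bar n)}4c_0+\frac{3\bar n}4c_2^2+\frac{\bar n(\bar n+2)}8c_2 .
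\]
Its critical value is $\bar n(\bar n^2-8\bar n+1)/96$, which is nonzero since $4\pm\sqrt{15}$ are not integers. At this $\eta$, the differential of the true expression (\ref{eq:E4}) on $Y$ is $\calO(\rho)$. By (\ref{eq:inv}), passing to the true critical point changes the value by $\calO(\rho^2/\rho)$. Finally, $Z$ has mass $2\pi n$. \qed

The sign of $\beta$ gives the direction in which unduloids bifurcate from the cylinder. That this depends on the dimension is known; see \cite{KM}.

\subsection{Proof of Theorem~\ref{th:2}}

Take $\gamma$ large, $N=5\gamma$ and $r=\rho^\gamma$. By Proposition~\ref{pr:red} and Lemma~\ref{le:nf},
\[
E(x)-E(0)=\sigma|x|^2+\beta|x|^4+o(r^4)\qquad\mbox{uniformly for }|x|\le r .
\]
Changing the sign of $E$ if necessary, assume $\beta>0$. If $\sigma\ge-\beta r^2/2$, then $E>E(0)$ on $|x|=r$, so $E$ has a local minimum inside this circle. If $\sigma<-\beta r^2/2$, then $E<E(0)$ on $|x|=r/2$, so $E$ has a local maximum inside that one. In either case we obtain a CMC tube with $\xi=\xi^*+\calO(\rho^{\gamma-\kappa})=\calO(\rho^2)$. \qed

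\section{Nonexistence of tubes}

\subsection{Proof of Theorem~\ref{th:3} (i)}

Let $(K,g_K)$ be any closed manifold. On $K\times\R^n$, with $x=(x_1,x')$, take
\[
g=e^{2h(x)}g_K+dx^2,\qquad h=\tfrac13x_1^3+x_1|x'|^2,\qquad\mbox{so that}\quad\del_{x_1}h=|x|^2 .
\]
Then $K\times\{0\}$ is totally geodesic, $\calN$ consists of the constant sections, and $A(t)=|K|e^{kh(t)}$. So $K$ has finite type $2$. By (\ref{eq:F}), the derivative of $\calF_\rho$ in the direction of the constant section $\del_{x_1}$ is
\[
\int_Z\Big((k+o(1))\,|\Phi+\rho u\Theta|^2-(n-1)\int_0^u(k+o(1))\,|\Phi+\rho s\Theta|^2s^{n-1}ds\Big),
\]
where $o(1)$ tends to $0$ with $\rho+\sup|[\xi]_\rho|$. The fibre mean of the integrand is
\[
k\Big(\frac{|\Phi|^2}n+\frac{3\rho^2}{n+2}\Big)+o(1)(|\Phi|^2+\rho^2)>0 .
\]
Hence there is no critical point. \qed

\subsection{The spectrum of a surface of revolution}

Fix a large integer $b$ and put $\alpha=4^{-b-1}$. On $S^2$ consider the smooth metric
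\[
g_\alpha=d\theta^2+R^2d\varphi^2,\qquad R^{-2}=\sin^{-2}\theta+\alpha .
\]
Its eigenfunctions have the form $R^{-1/2}u(\theta)e^{i\nu\varphi}$, where $-u''+\calU u=\mu u$ and
\[
\calU=\frac{\nu^2}{R^2}+\frac{(\sqrt R)''}{\sqrt R}=\frac{\nu^2-1/4}{\sin^2\theta}-\frac14+\alpha\nu^2+q_\alpha(\cos\theta).
\]
Here $q_\alpha(z)=\frac\alpha2(1-3z^2)+\calO(\alpha^2)$ is smooth and even. Thus $-\Delta$ is unitarily equivalent to $-\Delta_{S^2}-\alpha\del_\varphi^2+q_\alpha$, with $\Delta_{S^2}$ the round Laplacian. For fixed $\nu$, the unperturbed eigenvalues $l(l+1)+\alpha\nu^2$, $l\ge|\nu|$, have gaps of size $l$. With $Y_l^\nu$ the normalized spherical harmonics, perturbation theory gives, uniformly in $\nu$,
\begin{equation}\label{eq:mu}
\mu_{l,\nu}=l(l+1)+\alpha\nu^2+\langle q_\alpha Y_l^\nu,Y_l^\nu\rangle+\calO(1/l).
\end{equation}
The corresponding eigenfunction is $(\sin\theta/R)^{1/2}(Y_l^\nu+\calO(1/l))$, with the error measured in $L^2$.

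Let $l_j=(9^j-1)/2$, an even integer, and $\mu_j=\mu_{l_j,0}$. Let $\phi_j$ be the normalized eigenfunction, which is invariant under the antipodal map. We use the bounds of H\"ormander and Sogge \cite{So} for eigenfunctions on a closed surface:
\begin{equation}\label{eq:sogge}
\|\phi_j\|_{L^\infty}\le C\mu_j^{1/4},\qquad\|\phi_j\|_{L^4}^2\le C\mu_j^{1/8}.
\end{equation}

\begin{lemma}\label{le:spec}
Let $j$ be large. Then $|\mu_{l,\nu}-\mu_j|\ge\alpha/8$ whenever $\nu\ne0$. For $1\le\Lambda\le\mu_j$ and any $\e>0$, there are $\calO(\Lambda\mu_j^\e)$ eigenvalues within $\Lambda$ of $\mu_j$. Finally, $\int\phi_j^3\ge c\mu_j^{-1/4}$.
\end{lemma}
\pf We have
\[
\langle\cos^2\theta\;Y_l^\nu,Y_l^\nu\rangle=\frac{2l(l+1)-1-2\nu^2}{(2l-1)(2l+3)} .
\]
For large $l$ this lies in $[0,\frac12+o(1)]$, and for $\nu=0$ it tends to $\frac12$. So (\ref{eq:mu}) gives, for large $l$,
\[
\mu_{l,\nu}-\mu_j=\alpha(\iota+\vartheta),\qquad\iota=4^b(2l+1)^2+\nu^2-4^b81^j\in\Z,\qquad-\tfrac18\le\vartheta\le\tfrac78 .
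\]
The square $4^b81^j$ has no prime factor congruent to $1$ modulo $4$, so it is not a sum of two nonzero squares. Thus $\iota\neq0$ when $\nu\ne0$, which proves the first claim. The second follows from the divisor bound for the number of representations as a sum of two squares.

Write $l=l_j$ and $Y=Y_l^0=\sqrt{(2l+1)/4\pi}\,P_l(\cos\theta)$. By (\ref{eq:sogge}), applied also to $Y$,
\[
\int\phi_j^3=\int_{S^2}(1+\alpha\sin^2\theta)^{1/4}\,Y^3+\calO(l^{-3/4}).
\]
The classical formula for even $l$,
\[
\int_{-1}^1P_l^3=\frac{2\,(l!)^3}{(3l+1)!}\left(\frac{(3l/2)!}{((l/2)!)^3}\right)^2\sim\frac{4}{\sqrt3\,\pi\,l^2},
\]
gives $\int Y^3\sim c\,l^{-1/2}$. What remains is the integral of $Y^3$ against a smooth multiple of $\sin^2\theta$. For $l\sin\theta\ge1$, Stieltjes' formula \cite[\S8.21]{Sz} reads
\[
Y=\pi^{-1}(\sin\theta)^{-1/2}\cos\big((l+\tfrac12)\theta-\tfrac\pi4\big)+\calO\big(l^{-1}(\sin\theta)^{-3/2}\big).
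\]
One integration by parts shows that this remaining integral is $\calO(1/l)$. \qed

\begin{lemma}\label{le:tri}
There is $\eta_0>0$ with the following property. Put $h=\mu_j^{-1/2}$, and suppose that $|f|+h|\nabla f|+h^{-1}|h^2\Delta f+f|\le1$. Let $\psi_i=R^{-1/2}u_ie^{i\nu_i\varphi}$, $i=2,3$, be normalized eigenfunctions with $\nu_i\neq0$ and eigenvalues within $1/h$ of $\mu_j$. Then $|\int f\psi_2\psi_3|\le Ch^{\eta_0}$.
\end{lemma}
\pf Let $f_1(\theta)$ be the Fourier coefficient of $f$ of order $\nu_1=-\nu_2-\nu_3$, and let $f_i=R^{-1/2}u_i$ for $i=2,3$. We must bound $\int f_1f_2f_3R\,d\theta$. The numbers $s_i=h\nu_i$ are bounded. Put $k_i^2=1-s_i^2/R^2$ and $R_*^2=\frac23\sum s_i^2$, and let $\delta$ be small.

\medskip

\noindent{\bf Step 1:} The vector $U=\bigotimes_i(f_i,hf_i')\in{\mathbb C}^8$ satisfies $hU'={\mathcal A}U+{\mathcal E}$, where $\mathcal A$ is the tensor sum of the matrices $\left(\begin{smallmatrix}0&1\\-k_i^2&0\end{smallmatrix}\right)$, and
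\[
\int|U|R\,d\theta\le C,\qquad\int_{R\ge\delta}|{\mathcal E}|R\,d\theta\le Ch/\delta .
\]
The eigenvalues of $\mathcal A$ are $\sqrt{-1}\,(\pm k_1\pm k_2\pm k_3)$. Since $\sum s_i=0$,
\[
\det{\mathcal A}=\Big(\sum k_i^4-2\sum_{i<i'}k_i^2k_{i'}^2\Big)^2=9\,(1-R_*^2/R^2)^2 .
\]
Choose a cutoff $\chi$, with $\chi'=\calO(\delta^{-4})$, which is supported in $\{R\ge\delta,\ |R^2-R_*^2|\ge\delta^4\}$ and equals $1$ outside
\[
{\mathcal B}=\{R\le2\delta\}\cup\{|R^2-R_*^2|\le2\delta^4\}.
\]
Write $U={\mathcal A}^{-1}(hU'-{\mathcal E})$ and integrate by parts. This gives $\int\chi UR\,d\theta=\calO(h\delta^{-C_1})$, with $C_1$ an absolute constant.

\medskip

\noindent{\bf Step 2:} It remains to bound $\int_{\mathcal B}|u_2u_3|\,d\theta$, and by symmetry we consider $\theta\le\pi/2$. Let $u$ be $u_2$ or $u_3$. As $\nu\neq0$ and $\alpha$ is small, $\calU$ is decreasing. The energy $e=h^2(u'^2+(\mu-\calU)u^2)$ vanishes at $\theta=0$, and $e'=h^2|\calU'|u^2$. Both $e$ and $e'$ have bounded integral over $[\pi/4,\pi/2]$, so $e\le C$. Therefore
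\[
h^2(\mu-\calU)\,u^2\le C,\qquad\int h^2|\calU'|\,u^2\,d\theta\le C .
\]
Near the pole, either $h^2\calU\le\frac12$, and then $u^2\le C$, or else $h^2|\calU'|\ge c/\theta$. Hence $\int_{R\le2\delta}u^2\le C\delta$. The rest of $\mathcal B$ has measure $\calO(\delta^2)$, because $R^2$ is a Morse function. There the smaller of $s_2^2,s_3^2$ is at most $\frac34R_*^2\le\frac45R^2$, so the corresponding $u$ is bounded. Altogether $\int_{\mathcal B}|u_2u_3|\le C\delta$. Now take $\delta=h^{1/(C_1+1)}$. \qed

\subsection{Proof of Theorem~\ref{th:3} (ii)}

Put $\rho_j=\sqrt{(n-1)/\mu_j}$ and $\tilde K=(S^2,g_\alpha)\times T^{k-2}$. The flat torus $T^{k-2}$ is scaled so that its eigenvalues lie in $\varsigma\Z$, where $\varsigma\in[1,2]$ is chosen so that for large $j$
\begin{equation}\label{eq:dio}
|\mu_{l,\nu}+\varsigma i-\mu_j|\ge\rho_j^5\qquad\mbox{for all }l,\nu\mbox{ and all integers }i\ge1 .
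\end{equation}
Almost every $\varsigma$ will do, by the Borel--Cantelli lemma. Indeed, for each $j$ only $\calO(\rho_j^{-4})$ triples $(l,\nu,i)$ matter, and each excludes a set of measure at most $2\rho_j^5$.

Let $\e_j=\pm\omega(\rho_j)$, with the sign of $5-n$. Let $\chi$ be a cutoff supported in $(\frac12,\frac32)$ and equal to $1$ near $1$. On $\tilde K\times\R^n/\Z^n$, with $r=|x|$ near $x=0$, modify the product metric to
\[
g=g_{\tilde K}+dr^2+r^2e^{2\Psi/(n-1)}g_{S^{n-1}},\qquad\Psi=\sum_{j\ge j_0}\e_j\,\chi(r/\rho_j)\,(r/\rho_j-1)\,\phi_j(y).
\]
The summands have disjoint supports. Since $\e_j=\calO(\rho_j^\infty)$, the metric is smooth and agrees with the product to infinite order at $r=0$. Let $M$ be the quotient by the free involution which is the antipodal map on $S^2$ and $x\mapsto-x$ on the last factor. The image $K$ of $\{x=0\}$ is totally geodesic. Its Jacobi operator is $-\Delta$ acting on odd maps $\tilde K\to\R^n$, and so is positive definite.

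Fix $0<\eta<\min(\eta_0/5,1/4)$. Suppose that $S_\rho(w,\Phi)$ is a CMC tube with $\rho\in[\rho_j-|\e_j|,\rho_j]$, $j$ large, and $\|w\|_{L^\infty}\le\rho^{2-\eta}$. If $k\ge3$, assume $\|w\|_{L^\infty}\le\rho^8$. We lift to $\tilde K$, drop the index $j$ from $\phi_j$ and $\e_j$, and write $\|v\|_*=\|v\|_{L^2}+\rho^2\|\Delta v\|_{L^2}$.

\medskip

\noindent{\bf Step 1: Reduction to a scalar equation.} Let $w_0$ be the fibre mean of $w$, and $\xi'=(w-w_0,\Phi)$. The metric is locally $O(n)$-invariant, so $d\calF_\rho(w_0,0)\xi'=0$. Since $\frakJ>0$, we have $\calQ^0(\xi',\xi')\ge c\|\xi'\|_\rho^2$. The same lower bound holds for $d^2\calF_\rho$ along the segment from $(w_0,0)$ to $(w,\Phi)$, where $[\cdot]_\rho$ is small. As $(w,\Phi)$ is critical, $\xi'=0$.

Thus the tube is a graph $r=\rho(1+w(y))$. With $p=\rho\nabla w$, its equation is
\[
\rho^2\Delta w-\frac{\rho^2\nabla^2w(p,p)}{1+|p|^2}=\frac{n-1}{1+w}-(n-1)\sqrt{1+|p|^2}+\rho\,\del_r\Psi-\rho\,\langle\nabla_y\Psi,p\rangle .
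\]
Elliptic estimates on balls of radius $\rho$ show that $p$ and $\rho^2\nabla^2w$ obey the same bound as $w$, up to a constant. We rewrite the equation as
\begin{equation}\label{eq:sc}
\rho^2\Delta w+(n-1)w=(n-1)\big(w^2-\tfrac12|p|^2\big)+{\mathcal C}+\e\,\frac{\rho}{\rho_j}\,\phi-\rho\,\langle\nabla_y\Psi,p\rangle .
\end{equation}
Here $\mathcal C$ vanishes to third order in $(w,p,\rho^2\nabla^2w)$, and $\rho\nabla_y\Psi=\calO(\rho^{-1/2}|\e|)$.

If $k\ge3$, let $v$ be a derivative of $w$ along the torus. Differentiating (\ref{eq:sc}) gives $\|(\rho^2\Delta+n-1)v\|_{L^2}\le C\rho^8\|v\|_*$. By (\ref{eq:dio}), the left side is at least $c\rho^7\|v\|_*$. So $v=0$, and we may assume from now on that $k=2$.

\medskip

\noindent{\bf Step 2: $w$ is a function of $\theta$.} The function $v=\del_\varphi w$ has only modes with $\nu\neq0$. It satisfies
\[
(\Delta+\mu_j)v={\mathcal V}v+{\mathcal R},\qquad{\mathcal V}v=(n-1)\big(2\rho^{-2}wv-\nabla w\cdot\nabla v\big),
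\]
where $\|{\mathcal V}v\|_{L^2}\le C\rho^{-\eta}\|v\|_*$ and $\|{\mathcal R}\|_{L^2}\le C\rho\|v\|_*$. Let $P$ project onto the eigenfunctions with $\nu\neq0$ and $|\mu_{l,\nu}-\mu_j|\le\rho^{-3\eta}$. Then $\|(1-P)v\|_*\le C\rho^{2\eta}\|v\|_*$. By Lemma~\ref{le:spec}, $P$ has rank $\calO(\rho^{-4\eta})$, and
\[
\|Pv\|_*\le C\big(\|P{\mathcal V}P\|+\rho^\eta\big)\|v\|_* .
\]
By (\ref{eq:sc}), Lemma~\ref{le:tri} applies to a fixed multiple of $\rho^{\eta-2}w$. Combine it with the identity
\[
2\int(\nabla w\cdot\nabla\psi_2)\,\psi_3=\int\big(w\psi_2\Delta\psi_3-w\psi_3\Delta\psi_2-\psi_2\psi_3\Delta w\big).
\]
We find that the entries of $P{\mathcal V}P$ are $\calO(\rho^{\eta_0-\eta})$. Thus $\|P{\mathcal V}P\|=\calO(\rho^{\eta_0-5\eta})=o(1)$, and $v=0$.

\medskip

\noindent{\bf Step 3: The obstruction.} Write $w=x\phi+v$ with $x\in\R$ and $v\perp\phi$. The other eigenvalues $\mu_{l,0}$ are at distance at least $c/\rho$ from $\mu_j$. So (\ref{eq:sc}) gives $\|v\|_*\le C\rho^{1-\eta}\|w\|_*$, and hence $\|v\|_*\le C\rho^{1-\eta}|x|$.

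Multiply (\ref{eq:sc}) by $\phi$ and integrate. We use (\ref{eq:sogge}) and the identities
\[
\int\phi|\nabla\phi|^2=\frac{\mu_j}2\int\phi^3,\qquad\int\phi\,\nabla\phi\cdot\nabla v=-\frac12\int\phi^2\Delta v .
\]
The quadratic terms containing $v$ contribute $\calO(\rho^{3/4-\eta}x^2)$, and $\mathcal C$ contributes $\calO(\rho^{3/2-\eta}x^2)$. Also $\rho^2\mu_j-(n-1)=\calO(|\e|/\rho)$. Therefore
\[
\Big(\frac{(n-1)(5-n)}4\int\phi^3+o(\rho^{1/2})\Big)x^2+\e\,\frac\rho{\rho_j}=\calO(\rho^{-1}|\e|\,|x|).
\]
By Lemma~\ref{le:spec} and the choice of the sign of $\e$, this implies
\[
c\,\rho^{1/2}x^2+\tfrac12|\e|\le C\rho^{-1}|\e|\,|x| .
\]
Since $0<|\e|=\calO(\rho^\infty)$, no real $x$ satisfies this inequality when $j$ is large. This contradiction proves the theorem. \qed

\end{document}
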